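\documentclass[reqno,11pt]{article}
\usepackage[margin=1.15in,a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\LL}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\dr}{\mathrm d}
\newcommand{\DF}{\mathrm{DF}}
\newcommand{\FD}{\mathrm{FD}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Linear elasticity with mixed boundary conditions:\\ a criterion for two-term spectral asymptotics\\ and the third Weyl coefficient%
\footnote{{\bf MSC2020:} Primary 35P20. Secondary 35Q74, 58J50, 42A63. {\bf Keywords:} elasticity, eigenvalue counting function, mixed boundary conditions, periodic billiard trajectories, Rajchman measures.}}
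\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for the eigenvalue counting function of linear elasticity with mixed boundary conditions on a smooth compact Riemannian manifold to have a two-term asymptotic expansion. The condition involves only the ordinary, non-branching billiard, and it is the same as for the scalar Laplacian. We also compute the third Weyl coefficient in every dimension and work out three examples.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Small oscillations of an isotropic elastic body are governed by an elliptic system with two wave speeds. Capoferri and Mann \cite{CM} computed the second Weyl coefficient of this system for two natural sets of mixed boundary conditions. That coefficient is defined through the heat trace. It was known to describe the eigenvalue counting function only under assumptions on a branching billiard. In this paper we determine exactly when it does, and we compute the next coefficient.

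Subsections~\ref{s:op} and~\ref{s:bvp} fix the notation, and subsection~\ref{s:main} recalls earlier work and states the results.

Section~\ref{s:proof} proves the main result, Theorem~\ref{main}. We first compare elasticity with an operator whose longitudinal and transverse modes decouple exactly (subsections~\ref{s:inv} and~\ref{s:comp}). We then derive a trace formula (subsection~\ref{s:trace}) and show that the contributions of different periodic trajectories cannot cancel (subsection~\ref{s:raj}).

Section~\ref{s:third} deals with the third coefficient. Section~\ref{s:ex} treats the disk, the hemisphere, and a surface on which the two-term expansion holds although periodic trajectories have positive measure.

\subsection{The operator of linear elasticity}\label{s:op}

Throughout, $(M,g)$ is a smooth compact connected Riemannian manifold of dimension $d\ge2$ with nonempty boundary and exterior unit normal $n$. We identify vector fields with $1$-forms. Given Lam\'e parameters with $\mu>0$ and $d\lambda+2\mu>0$, put
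\[
(\LL u)^\alpha:=-\mu\bigl(\nabla_\beta\nabla^\beta u^\alpha+\Ric^\alpha{}_\beta u^\beta\bigr)-(\lambda+\mu)\nabla^\alpha\nabla_\beta u^\beta .
\]
The longitudinal and transverse wave speeds are $v_l:=\sqrt{\lambda+2\mu}$ and $v_t:=\sqrt\mu$.

We write $\mathrm{Sc}$ for the scalar curvature, $\mathrm{II}(X,Y):=\langle\nabla_Xn,Y\rangle$ for the second fundamental form of $\partial M$, and $H:=\tr\mathrm{II}$. Thus $H=d-1$ for the unit ball. The norms of $L^2(M)$ and $L^2(\partial M)$ are $\|\cdot\|$ and $\|\cdot\|_\partial$.

\subsection{Boundary value problems}\label{s:bvp}

Let $\aleph\in\{\FD,\DF\}$. \emph{In the symbol $\pm$, the upper sign always refers to $\FD$ and the lower sign to $\DF$.} On $TM|_{\partial M}$, let $P_+$ be the orthogonal projection onto $T\partial M$ if $\aleph=\FD$, and onto $\R n$ if $\aleph=\DF$. Put $P_-:=I-P_+$. The mixed boundary conditions are
\begin{equation}\label{bc}
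P_-u=0,\qquad P_+\mathcal Tu=0\qquad\text{on }\partial M,
\end{equation}
where $(\mathcal Tu)^\alpha:=\lambda n^\alpha\nabla_\beta u^\beta+\mu n_\beta(\nabla^\beta u^\alpha+\nabla^\alpha u^\beta)$ is the traction. The corresponding self-adjoint operator $\LL_\aleph$ is generated by the quadratic form
\[
Q[u]:=\int_M\Bigl(\lambda(\dv u)^2+\mu(\nabla_\alpha u_\beta+\nabla_\beta u_\alpha)\nabla^\alpha u^\beta\Bigr)
\]
on $V_\aleph:=\{u\in H^1: P_-u|_{\partial M}=0\}$. We denote its eigenvalues by $\Lambda_k^\aleph$ and put
\[
N_\aleph(\Lambda):=\#\{k:\Lambda_k^\aleph<\Lambda\},\qquad Z_\aleph(t):=\sum_ke^{-t\Lambda_k^\aleph}.
\]

We also use two Laplacians. For $\aleph=\FD$, $\Delta_0$ is the Neumann Laplacian on functions and $\Delta_1$ is the Hodge Laplacian on $1$-forms with absolute boundary conditions. For $\aleph=\DF$ they carry Dirichlet and relative boundary conditions respectively. Their counting functions are $N_0,N_1$, and their heat traces are $Z_0,Z_1$.

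\subsection{Statement of the problem and main results}\label{s:main}

Put
\begin{gather*}
a:=\frac{1}{(4\pi)^{d/2}\Gamma(1+\frac d2)}\left(\frac{d-1}{v_t^{d}}+\frac1{v_l^{d}}\right),\\
b_\aleph:=\pm\frac{1}{2^{d+1}\pi^{\frac{d-1}2}\Gamma(\frac{d+1}2)}\left(\frac{d-3}{v_t^{d-1}}+\frac1{v_l^{d-1}}\right).
\end{gather*}
The heat trace has a complete expansion in powers of $t^{1/2}$ \cite{Gr}. The main theorem of \cite{CM} identifies its second term.

\begin{thm}[\cite{CM}]\label{thmCM}
As $t\to0^+$,
\begin{multline}\label{heat}
Z_\aleph(t)=\Gamma(1+\tfrac d2)\,a\Vol_d(M)\,t^{-\frac d2}+\Gamma(\tfrac{d+1}2)\,b_\aleph\Vol_{d-1}(\partial M)\,t^{-\frac{d-1}2}\\
+\widetilde c^{\,\aleph}_{d-3}\,t^{-\frac{d-2}2}+O\bigl(t^{-\frac{d-3}2}\bigr)
\end{multline}
with some constant $\widetilde c^{\,\aleph}_{d-3}$.
\end{thm}

Liu \cite{Li} pointed out that $b_\aleph$ can also be obtained from the heat asymptotics of Branson, Gilkey, {\O}rsted and Pierzchalski \cite{BGOP}. For pure Dirichlet and free conditions, see \cite{CFLV}.

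The heat expansion does not imply the \emph{two-term law}
\begin{equation}\label{law}
N_\aleph(\Lambda)=a\Vol_d(M)\Lambda^{\frac d2}+b_\aleph\Vol_{d-1}(\partial M)\Lambda^{\frac{d-1}2}+o\bigl(\Lambda^{\frac{d-1}2}\bigr),\qquad\Lambda\to+\infty,
\end{equation}
whose validity is recorded as an open problem in \cite{CM}. The known sufficient condition, due to Vassiliev, concerns the billiard in which a ray may change speed and direction between longitudinal and transverse at every reflection.

\begin{thm}[\cite{Va1,Va2}, as stated in \cite{CM}]\label{thmVa}
If the branching billiard is neither absolutely periodic nor dead-end, then \eqref{law} holds.
\end{thm}

Our criterion uses only the ordinary unit speed billiard flow $\Phi^t$ on $T^*M\setminus0$. Normalise the Liouville measure $\nu$ on $S^*M$ by $(2\pi)^{-d}\dr x\,\dr\xi=r^{d-1}\dr r\,\dr\nu$, where $r=|\xi|$.

\begin{defn}
A point $y\in S^*M$ over the interior of $M$ is \emph{regular} if its trajectory has only transversal reflections, finitely many in each bounded time interval. Let $\Pi$ be the set of regular periodic points, and let $T(y)$ be the minimal period of $y\in\Pi$. The \emph{period distribution} $\varpi$ is the image of $\nu|_\Pi$ under $T$.
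\end{defn}

Our main result is the following.

\begin{thm}\label{main}
Fix $(M,g)$, the Lam\'e parameters and $\aleph\in\{\FD,\DF\}$. The following statements are equivalent.
\begin{enumerate}[(a)]
\item The two-term law \eqref{law} holds.
\item Formula \eqref{law} holds with some constant in place of $b_\aleph$.
\item The counting function of the Dirichlet Laplacian on $M$ has a two-term expansion with remainder $o(\Lambda^{(d-1)/2})$. (The Neumann Laplacian may be used instead.)
\item $\displaystyle\int_\Pi e^{i\tau T(y)}\,\dr\nu(y)\to0$ as $\tau\to+\infty$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
The law \eqref{law} holds if $\nu(\Pi)=0$. It fails if the points of some common period form a set of positive measure. If $M$, $\partial M$ and $g$ are real analytic, then \eqref{law} holds if and only if $\nu(\Pi)=0$.
\end{cor}

The proof rests on an estimate which holds on every manifold.

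\begin{thm}\label{comp}
For $\Lambda>0$ put $N_\A(\Lambda):=N_0(\Lambda/v_l^2)+N_1(\Lambda/v_t^2)-N_0(\Lambda/v_t^2)$. There is a constant $C$ such that, for all large $\Lambda$,
\[
N_\A(\Lambda-C\Lambda^{1/3})\le N_\aleph(\Lambda)\le N_\A(\Lambda+C\Lambda^{1/3}).
\]
\end{thm}

Our last theorem adds a term to Theorem~\ref{thmCM}.

\begin{thm}\label{third}
For both $\aleph=\FD$ and $\aleph=\DF$,
\[
\widetilde c^{\,\aleph}_{d-3}=\frac1{(4\pi)^{d/2}}\left[\frac16\left(\frac{d-7}{v_t^{d-2}}+\frac1{v_l^{d-2}}\right)+\frac{2\mu}d\left(\frac{d-1}{v_t^{d}}+\frac1{v_l^{d}}\right)\right]\mathcal I,
\]
where $\mathcal I:=\int_M\mathrm{Sc}+2\int_{\partial M}H$.
\end{thm}

Several comments are in order.
\begin{enumerate}[(i)]
\item Condition (d) does not involve $\lambda$, $\mu$ or $\aleph$. Being necessary, it follows from the hypotheses of Theorem~\ref{thmVa}. It is strictly weaker than those hypotheses, and strictly weaker than $\nu(\Pi)=0$; see subsection~\ref{s:rev}.

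\item One has $\nu(\Pi)=0$ for convex Euclidean domains with analytic boundary \cite{SV} and for generic smooth Euclidean domains \cite{PS}. So \eqref{law} holds for all of these. It fails on the hemisphere, hence some hypothesis is needed on manifolds.

\item We do not decide whether \eqref{law} holds for \emph{every} smooth Euclidean domain. Theorem~\ref{main} shows that this question is equivalent, domain by domain, to Weyl's 1913 conjecture for the Laplacian, which remains open \cite{Kr}.

\item For the Laplacian, the sufficiency of $\nu(\Pi)=0$ is Ivrii's theorem \cite{Iv1}. The oscillating term produced by periodic trajectories was found by Safarov \cite{Sa}; see also \cite[\S1.7]{SV}. Subsection~\ref{s:trace} adapts his formula to $1$-forms. As far as we know, the equivalence of (c) and (d) has not been stated before.

\item The exponent $1/3$ in Theorem~\ref{comp} comes from a boundary estimate of the type proved by Tataru \cite{Ta}. Rudnick, Wigman and Yesha \cite{RWY} obtained the same exponent for the differences between Robin and Neumann eigenvalues.

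\item For $d\ge3$ the third Weyl coefficient in the sense of \cite{CM} is $\widetilde c^{\,\aleph}_{d-3}/\Gamma(\frac{d-2}2)$. When $d=3$, it completes the list of Weyl coefficients defined there. When $d=2$, the Gauss--Bonnet theorem shows that the constant term of \eqref{heat} is $\bigl(\frac13+\frac\mu{\lambda+2\mu}\bigr)\chi(M)$.

\item The paper \cite{BGOP} treats absolute and relative boundary conditions. These differ from \eqref{bc} by a curvature term, which does not affect the second coefficient but does contribute to the third.
\end{enumerate}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

\subsection{Invariant subspaces}\label{s:inv}

Define an endomorphism $S$ of the range of $P_+$ by $S:=\mathrm{II}$ for $\FD$ and $S:=H$ for $\DF$. Extend it by zero to the range of $P_-$. In both cases $\tr S=H$. Put
\[
W[u]:=\int_M\Ric(u,u)+\int_{\partial M}\langle Su,u\rangle,\qquad Q_\A[u]:=v_l^2\|\dv u\|^2+v_t^2\|\dr u\|^2 .
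\]

\begin{lem}\label{forms}
For $u\in V_\aleph$ we have
\begin{equation}\label{formid}
\|\dv u\|^2+\|\dr u\|^2=\|\nabla u\|^2+W[u],\qquad Q[u]=Q_\A[u]-2\mu W[u].
\end{equation}
\end{lem}

\begin{proof}
These are forms of the classical Bochner--Gaffney identity. By density we may take $u$ smooth. The divergence theorem, applied to $\nabla_uu-u\dv u$, gives
\[
\int_M\nabla_\alpha u^\beta\nabla_\beta u^\alpha=\|\dv u\|^2-\int_M\Ric(u,u)+\int_{\partial M}\bigl(\langle\nabla_uu,n\rangle-\langle u,n\rangle\dv u\bigr).
\]
If $u$ is tangent to $\partial M$, the last integrand is $-\mathrm{II}(u,u)$. If $u$ is normal to $\partial M$, then $\dv u=\langle\nabla_nu,n\rangle+H\langle u,n\rangle$ there, and the integrand is $-H|u|^2$. So the left-hand side equals $\|\dv u\|^2-W[u]$. Both identities now follow from $|\dr u|^2=|\nabla u|^2-\nabla_\alpha u^\beta\nabla_\beta u^\alpha$.
\end{proof}

The first form in \eqref{formid}, on the domain $V_\aleph$, generates $\Delta_1$. The domain of $\Delta_1$ consists of the $u\in H^2$ with
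\begin{equation}\label{hodgebc}
P_-u=0,\qquad P_+(\nabla_nu+Su)=0\qquad\text{on }\partial M,
\end{equation}
and $\|u\|_{H^2}\le C(\|\Delta_1u\|+\|u\|)$ there; see \cite{Sc}.

Let $\A$ be the operator generated by $Q_\A$ on $V_\aleph$. If $f$ is a nonconstant eigenfunction of $\Delta_0$, then $\dr f$ is an eigenform of $\Delta_1$ with the same eigenvalue. Let $\mathcal H_l$ be the closed span of these forms, and let $\mathcal H_t:=\mathcal H_l^\perp$. An eigenform $u\in\mathcal H_t$ of $\Delta_1$ satisfies $(\dv u,f)=-(u,\dr f)=0$ for every eigenfunction $f$ of $\Delta_0$. Hence $\dv u=0$.

It follows that $\|\dv u\|^2$ and $\|\dr u\|^2$ are both diagonal in an eigenbasis of $\Delta_1$ adapted to $\mathcal H_l\oplus\mathcal H_t$. Therefore
\begin{equation}\label{split}
\A=v_l^2\Delta_1|_{\mathcal H_l}\oplus v_t^2\Delta_1|_{\mathcal H_t},
\end{equation}
and the counting function of $\A$ is the function $N_\A$ of Theorem~\ref{comp}. This use of the Hodge decomposition is standard; compare \cite{BGOP}.

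\subsection{Comparison of counting functions}\label{s:comp}

The boundary term in $W$ is an unbounded perturbation which couples $\mathcal H_l$ and $\mathcal H_t$. The usual trace inequality allows it to move an eigenvalue $\Lambda$ by $O(\Lambda^{1/2})$, enough to change the second term of $N_\aleph$. We need a better estimate.

\begin{lem}\label{tracelem}
For $\Lambda\ge1$ and $u$ in the domain of $\Delta_1$,
\[
\|u\|_\partial^2\le C\bigl(\Lambda^{1/3}\|u\|^2+\Lambda^{-1}\|(\Delta_1-\Lambda)u\|^2\bigr).
\]
\end{lem}

\begin{proof}
We claim that, for $f\in H^2(0,\ell)$ with $f'(0)=0$ and for all $q\in\R$,
\begin{equation}\label{1d}
|f(0)|^2\le C\bigl(\ell^{-1}\|f\|^2_{L^2(0,\ell)}+\ell^3\|f''+qf\|^2_{L^2(0,\ell)}\bigr),
\end{equation}
with an absolute constant $C$. By scaling we may take $\ell=1$. Put $\psi_0(z):=\sin(\sqrt q\,z)/\sqrt q$ if $q\ge-1$, and $\psi_0(z):=-e^{-\sqrt{-q}\,z}/\sqrt{-q}$ if $q<-1$. Then $\psi_0''+q\psi_0=0$ and $\psi_0'(0)=1$. Moreover, $\psi_0$ and $\psi_0'$ are bounded on $[0,1]$ uniformly in $q$. Let $\psi$ be $\psi_0$ times a fixed cut-off equal to $1$ near $0$ and to $0$ near $1$. Then $\psi$ and $\psi''+q\psi$ are uniformly bounded, and \eqref{1d} follows from
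\[
f(0)=\int_0^1\bigl(\psi(f''+qf)-f(\psi''+q\psi)\bigr)\,\dr z .
\]

Now take a collar $\partial M\times[0,z_0]$, where $z$ is the distance to $\partial M$. Trivialise $TM$ in the variable $z$ by parallel transport. Then
\[
\Delta_1=-\partial_z^2+\Delta_\partial+zD_2+D_1 .
\]
Here $\Delta_\partial$ is the connection Laplacian of the direct sum $T\partial M\oplus\R n$ over $\partial M$, and $D_j$ denotes a differential operator of order $j$.

Put $w:=e^{-zS}P_+u$. By \eqref{hodgebc}, we have $w=u$ and $\partial_zw=0$ at $z=0$. The matrix $e^{-zS}P_+$ commutes with $-\partial_z^2+\Delta_\partial$ up to an operator of order one. So, for $\ell\le z_0$,
\[
\|(-\partial_z^2+\Delta_\partial-\Lambda)w\|_{L^2(z<\ell)}\le C\bigl(X+\ell\|u\|_{H^2}+\|u\|_{H^1}\bigr),\qquad X:=\|(\Delta_1-\Lambda)u\|.
\]
We also have $\|u\|_{H^1}\le C(\ell\|u\|_{H^2}+\ell^{-1}\|u\|)$ and $\|u\|_{H^2}\le C(X+\Lambda\|u\|)$. Expand $w$ in eigensections of $\Delta_\partial$, apply \eqref{1d} to each coefficient and sum. This gives
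\[
\|u\|_\partial^2\le C\bigl((\ell^{-1}+\ell^5\Lambda^2)\|u\|^2+\ell^3X^2\bigr).
\]
It remains to choose $\ell=z_0\Lambda^{-1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{comp}]
Let $\Lambda$ be large and $u\in V_\aleph$. Write $u=u'+u''$, where $u'$ lies in the spectral subspace of $\A$ on which $|\A-\Lambda|\le\Lambda^{2/3}$, and $u''$ lies in its orthogonal complement.

By \eqref{split}, we can apply Lemma~\ref{tracelem} to the two components of $u'$, with parameters $\Lambda/v_l^2$ and $\Lambda/v_t^2$. We obtain $\|u'\|_\partial^2\le C\Lambda^{1/3}\|u'\|^2$.

For $u''$ we use the trace inequality $\|u''\|_\partial^2\le C\|u''\|\,\|u''\|_{H^1}$ and the bound $\|u''\|_{H^1}^2\le C(Q_\A[u'']+\|u''\|^2)$, which follows from \eqref{formid}. They give
\[
\|u''\|^2_\partial\le C\bigl(\Lambda^{1/2}\|u''\|^2+\Lambda^{-1/2}Q_\A[u'']\bigr)\le C'\Lambda^{-1/6}\bigl\||\A-\Lambda|^{1/2}u''\bigr\|^2 .
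\]
Consequently, for large $\Lambda$,
\[
2\mu|W[u]|\le C_1\Lambda^{1/3}\|u\|^2+\tfrac12\bigl\||\A-\Lambda|^{1/2}u\bigr\|^2 .
\]
By \eqref{formid}, this means that $F_1(\A)\le\LL_\aleph-\Lambda\le F_2(\A)$ as forms on $V_\aleph$, where
\[
F_j(s):=s-\Lambda+(-1)^j\bigl(\tfrac12|s-\Lambda|+C_1\Lambda^{1/3}\bigr).
\]
We have $F_j(s)<0$ exactly when $s<\Lambda-(-1)^j2C_1\Lambda^{1/3}$. The min-max principle concludes the proof.
\end{proof}

\subsection{A trace formula}\label{s:trace}

Fix $j\in\{0,1\}$. Let $e_k$ be an orthonormal eigenbasis of $\Delta_j$, with eigenvalues $\tau_k^2$, $\tau_k\ge0$. Put $n_j(\tau):=\#\{k:\tau_k<\tau\}$. We write $\widehat\phi(t):=\int e^{-its}\phi(s)\,\dr s$, and denote by $\mathcal F$ the space of functions $\phi$ with $\widehat\phi\in C_c^\infty(\R)$.

We use three known facts. The first is dynamical; see \cite[\S1.3 and \S1.7]{SV}.

\begin{fact}\label{dyn}
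Almost every point of $S^*M$ is regular. The function $T$ is bounded below by some $t_0>0$. For almost every $y\in\Pi$, the differential of $\Phi^{T(y)}$ at $y$ is the identity.
\end{fact}

We recall the reason for the last claim, since we shall use it again. Periodic points are fixed points of countably many local Poincar\'e maps $\mathcal P$. At a density point of the fixed set, $\dr\mathcal P$ is the identity. The differential of the return time equals $\mathcal P^*(\xi\,\dr x)-\xi\,\dr x$, so it vanishes there.

The second fact is Ivrii's description of the singularity of the wave trace at $t=0$. See \cite{Iv1} for functions and \cite{Iv2,Iv3} for operators acting in vector bundles. It requires no dynamical hypothesis.

\begin{fact}\label{ivrii}
If $t_0$ is small enough, then for every $\rho$ with $\widehat\rho\in C_c^\infty(-t_0,t_0)$ and $\widehat\rho=1$ near $0$,
\begin{equation}\label{short}
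\sum_k\rho(\tau-\tau_k)=d\alpha_j\tau^{d-1}+(d-1)\beta_j\tau^{d-2}+o(\tau^{d-2}),\qquad\tau\to+\infty .
\end{equation}
The constants are those dictated by the heat expansions \eqref{BG} below:
\[
\alpha_0=\frac{\nu(S^*M)}d,\quad\alpha_1=d\alpha_0,\quad\beta_0=\pm\frac{\Vol_{d-1}(\partial M)}{2^{d+1}\pi^{\frac{d-1}2}\Gamma(\frac{d+1}2)},\quad\beta_1=(d-2)\beta_0 .
\]
\end{fact}

Fix $\phi_0\ge0$ with $\phi_0\ge1$ on $[-1,1]$ and $\widehat\phi_0\in C_c^\infty(-t_0,t_0)$. We can choose $\rho$ so that $\phi_0=\phi_0*\rho$. Then \eqref{short} gives
\begin{equation}\label{cluster}
\tau^{1-d}\sum_k\phi_0(\tau-\tau_k)\to d\alpha_j\widehat\phi_0(0),\qquad n_j(\tau+1)-n_j(\tau)\le C(1+|\tau|)^{d-1}.
\end{equation}

The third fact is the geometric optics parametrix along transversally reflected rays. See \cite{GM}, \cite[Chapter~3]{SV} and, for systems, \cite{Tay}.

\begin{fact}\label{optics}
Let $y_0$ be regular and $L>0$. Let $B$ be a classical pseudodifferential operator of order zero with real scalar principal symbol $b$. Assume that its kernel is compactly supported in the interior, and that its microsupport lies in a sufficiently small conic neighbourhood of $y_0$. Then, for $|t|<L$ and modulo a smooth kernel,
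\[
B\cos(t\sqrt{\Delta_j})B^*=\tfrac12\bigl(E(t)+E(-t)\bigr),
\]
where $E(t)$ is a classical Fourier integral operator of order zero associated with $\Phi^t$. Its principal symbol at $y$ is the product of $b(\Phi^ty)b(y)$, the canonical half-density, a Maslov factor, and the parallel transports and reflection coefficients along the trajectory. The reflection coefficient is $\pm1$ for $j=0$, and $P_+-P_-=\pm(I-2n\otimes n)$ for $j=1$.
\end{fact}

The construction for $j=1$ is the same as for $j=0$. Since $\Delta_1=\nabla^*\nabla+\Ric$, the eikonal equation is unchanged, and the leading transport equation is the scalar one with a covariant derivative. At a reflection, \eqref{hodgebc} gives $P_-(a_{\rm in}+a_{\rm out})=0$ and $P_+(a_{\rm in}-a_{\rm out})=0$ for the leading amplitudes. At lower orders it gives the same equations with known right-hand sides.

Let $y=(x,\xi)\in\Pi$ be a point at which $\dr\Phi^{T(y)}$ is the identity. Let $U_0(y)\in\{1,i,-1,-i\}$ be the product of the Maslov factor and the scalar reflection coefficients over one period. Put $U_1(y):=U_0(y)R(y)$, where $R(y)$ is the product of the parallel transports and the reflections $I-2n\otimes n$ over one period. The map $R(y)$ is orthogonal and fixes $\xi$. Hence the eigenvalues of $U_1(y)$ can be written as
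\begin{equation}\label{phases}
e^{i\theta_1(y)}=U_0(y),\ e^{i\theta_2(y)},\ \dots,\ e^{i\theta_d(y)},
\end{equation}
with measurable functions $\theta_p$ taking values in $[0,2\pi)$.

\begin{prop}\label{TF}
For every $\phi\in\mathcal F$, as $\tau\to+\infty$,
\[
\tau^{1-d}\sum_k\phi(\tau-\tau_k)=d\alpha_j\widehat\phi(0)+\int_\Pi\sum_{m\ne0}\widehat\phi(mT)e^{imT\tau}\tr U_j^m\,\dr\nu+o(1).
\]
\end{prop}

\begin{proof}
Choose $L$ so that $(-L,L)$ contains the supports of $\widehat\phi$ and $\widehat\phi_0$. Call a regular point \emph{good} if it is either non-periodic or has the last property in Fact~\ref{dyn}. Almost every point is good.

\emph{Step 1: a microlocal formula.} Let $y_0$ be good, and let $B$ be as in Fact~\ref{optics}, with small enough microsupport. We claim that
\begin{multline}\label{micro}
\tau^{1-d}\sum_k\phi(\tau-\tau_k)\|Be_k\|^2=\frac{d\alpha_j\widehat\phi(0)}{\nu(S^*M)}\int_{S^*M}b^2\,\dr\nu\\
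+\int_\Pi b^2\sum_{m\ne0}\widehat\phi(mT)e^{imT\tau}\tr U_j^m\,\dr\nu+o(1),
\end{multline}
and likewise for $\phi_0$.

We have $\phi(\tau-s)+\phi(\tau+s)=\pi^{-1}\int\widehat\phi(t)e^{it\tau}\cos(ts)\,\dr t$. The terms $\phi(\tau+\tau_k)$ contribute $O(\tau^{-\infty})$. So does $E(-t)$, as one sees by integrating by parts in $t$. Thus the sum in \eqref{micro} equals
\[
\frac1{2\pi}\int\widehat\phi(t)e^{it\tau}\operatorname{Tr}E(t)\,\dr t+O(\tau^{-\infty}).
\]
The trace is smooth except when $\Phi^t$ has a fixed point in the microsupport of $B$. So only small neighbourhoods of the finitely many times $t_*\in[-L,L]$ with $\Phi^{t_*}y_0=y_0$ matter. One of these times is $t_*=0$.

Since $\dr\Phi^{t_*}(y_0)$ is the identity, the kernel of $E(t)$ for $t$ near $t_*$ has the form
\[
(2\pi)^{-d}\int e^{i(\varphi(t,x,\eta)-x'\cdot\eta)}A(t,x,\eta)\,\dr\eta .
\]
Here $\varphi$ is homogeneous of degree one in $\eta$, $\Phi^t(\varphi_\eta,\eta)=(x,\varphi_x)$ and $\varphi_t=-|\varphi_x|$. Put $\psi:=\varphi-x\cdot\eta$. On the diagonal write $(x,\eta)=(x,\tau r\omega)$ with $y=(x,\omega)\in S^*M$. The phase becomes $\tau(t+r\psi(t,y))$.

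As $\psi_t<0$, this phase has exactly one stationary point in $(t,r)$. It is given by $\psi(t,y)=0$, say $t=\mathsf t(y)$, and $r=|\psi_t|^{-1}$. The Hessian has determinant $-\psi_t^2$ and signature zero. By stationary phase, the contribution of $t_*$ is
\[
\tau^{d-1}\int_{S^*M}e^{i\tau\mathsf t(y)}\,\widehat\phi(\mathsf t(y))\,|\psi_t|^{-d}\tr A_0\,\dr\nu+O(\tau^{d-2}),
\]
where $A_0$ is the leading part of $A$.

By the Riemann--Lebesgue lemma, the integral over $\{\dr\mathsf t\ne0\}$ tends to zero. By homogeneity, $\dr\mathsf t(y)=0$ if and only if $\dr_{x,\eta}\psi=0$ at $(\mathsf t(y),y)$, that is, $\Phi^{\mathsf t(y)}y=y$. Conversely, Euler's identity shows that $\Phi^ty=y$ with $t$ near $t_*$ forces $t=\mathsf t(y)$.

At such a point $|\psi_t|=1$. For $t_*=0$ every point is of this kind, with $\mathsf t=0$ and $A_0=b^2I$. For $t_*\ne0$ we have $\mathsf t(y)=mT(y)$ with $m\neq0$, and $\dr\Phi^{T(y)}(y)$ is the identity almost everywhere. At these points $\varphi_{x\eta}=I$ and $\varphi_{xx}=\varphi_{\eta\eta}=0$, so leading amplitudes multiply under composition and $A_0=b^2U_j^m$. Summing over $t_*$ gives \eqref{micro}.

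\emph{Step 2: removing the cut-off.} Given $\varepsilon>0$, choose a compact set $K$ of good points with $\nu(S^*M\setminus K)<\varepsilon$. Choose finitely many operators $B_p$ as in Step 1, with $\sum b_p^2\le1$ everywhere and $\sum b_p^2=1$ on $K$. Put $w_k:=1-\sum_p\|B_pe_k\|^2$.

The operator $\sum B_p^*B_p$ is at most $I$ plus a compact operator, and $e_k\to0$ weakly. Hence $\liminf w_k\ge0$. Subtract the formulae \eqref{micro} for $\phi_0$ from \eqref{cluster}. No periodic terms occur, because $T\ge t_0$. We obtain
\[
\limsup_{\tau\to+\infty}\tau^{1-d}\sum_{|\tau_k-\tau|\le1}|w_k|\le C\varepsilon,
\]
with $C$ independent of $\varepsilon$. The $w_k$ are bounded and $\phi$ decays rapidly, so this estimate and \eqref{cluster} give
\[
\limsup_{\tau\to+\infty}\tau^{1-d}\Bigl|\sum_kw_k\phi(\tau-\tau_k)\Bigr|\le C_\phi\varepsilon .
\]
Replacing $\sum b_p^2$ by $1$ in the sum of the right-hand sides of \eqref{micro} also costs at most $C_\phi\varepsilon$. Letting $\varepsilon\to0$ proves the proposition.
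\end{proof}

\subsection{Absence of cancellation}\label{s:raj}

A finite complex measure $\omega$ on $\R$ is a \emph{Rajchman measure} if $\int e^{i\tau t}\dr\omega(t)\to0$ as $\tau\to+\infty$. Condition (d) says that $\varpi$ is Rajchman.

These measures form a norm-closed linear space. They also have the following classical property \cite{Ly}: if $\omega$ is Rajchman, then so is every finite measure $\omega'\ll|\omega|$. Indeed, $\omega'=f\omega$ with $f\in L^1(|\omega|)$, and $f$ can be approximated by linear combinations of exponentials. In particular $|\omega|$ is Rajchman, so the decay also holds as $\tau\to-\infty$. It follows that the class is invariant under all dilations $t\mapsto\gamma t$, $\gamma\ne0$, and that Rajchman measures have no atoms.

Given $v_1,\dots,v_q>0$ and measurable $\theta_1,\dots,\theta_q:\Pi\to[0,2\pi)$, define a locally finite measure $\sigma$ on $\R$ by
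\begin{equation}\label{sigma}
\int f\,\dr\sigma:=\sum_{p=1}^qv_p^{-d}\int_\Pi\sum_{m\ne0}f(mT/v_p)\,e^{im\theta_p}\,\dr\nu .
\end{equation}
Different trajectories, iterates and wave speeds enter with different phases, and they could in principle cancel. The next proposition is the key to the necessity of (d).

\begin{prop}\label{nocancel}
Suppose that $\theta_1$ takes finitely many values. Then $f\sigma$ is Rajchman for every $f\in C_c^\infty(\R)$ if and only if $\varpi$ is Rajchman.
\end{prop}

\begin{proof}
Since $T\ge t_0$, the measure $f\sigma$ is a finite sum of measures which are absolutely continuous with respect to dilates of $\varpi$. This proves the ``if'' part.

Conversely, suppose that every $f\sigma$ is Rajchman. Let $G$ be the countable multiplicative group generated by the nonzero rationals and the $v_p$. Take a partition of unity $(f_k)$ in $C_c^\infty(\R)$. Sum the measures $|f_k\sigma|$ and all their $G$-dilates, with small positive weights. The result is a finite positive Rajchman measure $\sigma_1$ such that $|\sigma|\ll\sigma_1$ and $G$ preserves the class of $\sigma_1$-null sets.

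By the Lebesgue decomposition, there is a Borel set $F$ with $\sigma_1(F)=0$ and $\varpi|_{\R\setminus F}\ll\sigma_1$. Replacing $F$ by $GF$, we may assume that $F$ is $G$-invariant. The measure $\varpi|_{\R\setminus F}$ is Rajchman, so it remains to treat $\varpi|_F$.

Let $\Pi_F:=T^{-1}(F)$. By invariance, $mT/v_p\in F$ if and only if $T\in F$. Hence $\sigma|_F$ is given by \eqref{sigma} with $\Pi_F$ in place of $\Pi$. On the other hand, $\sigma|_F=0$. Test this identity against $\widehat\phi$, where $\phi$ is a Schwartz function, add the terms with $m=0$, and apply the Poisson summation formula. We get
\[
\sum_{p=1}^qv_p^{-d}\int_{\Pi_F}\frac{2\pi v_p}T\sum_{k\in\mathbb Z}\phi\left(\frac{v_p(\theta_p+2\pi k)}T\right)\dr\nu=\nu(\Pi_F)\sum_{p=1}^qv_p^{-d}\int_\R\phi(s)\,\dr s .
\]
This expresses a multiple of Lebesgue measure as a sum of \emph{positive} measures. Each summand is therefore absolutely continuous.

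Take the summand with $p=k=1$, and restrict the integration to a level set of $\theta_1$. On it, $T\mapsto v_1(\theta_1+2\pi)/T$ is a fixed diffeomorphism of $(0,\infty)$. So the distribution of $T$ on each level set of $\theta_1$ in $\Pi_F$ is absolutely continuous. Thus $\varpi|_F$ is absolutely continuous, and it is Rajchman by the Riemann--Lebesgue lemma.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $s_k$ be the square roots of the eigenvalues of $\A$. Their counting function is
\[
\mathsf n(\tau)=n_0(\tau/v_l)+n_1(\tau/v_t)-n_0(\tau/v_t).
\]
Choose $\rho$ as in Fact~\ref{ivrii}, with $\widehat\rho$ supported close enough to $0$. Rescaling and integrating \eqref{short}, we find
\begin{equation}\label{smooth}
(\mathsf n*\rho)(\tau)=\alpha\tau^d+\beta\tau^{d-1}+o(\tau^{d-1}),
\end{equation}
where $\alpha:=a\Vol_d(M)$ and $\beta:=b_\aleph\Vol_{d-1}(\partial M)$.

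Consider the measures $\mathsf m_\tau:=\tau^{1-d}\sum_k\delta_{\tau-s_k}$ for $\tau\ge1$. Rescaling Proposition~\ref{TF} and using \eqref{phases}, we obtain
\begin{equation}\label{mtau}
\int\phi\,\dr\mathsf m_\tau=d\alpha\int\phi(s)\,\dr s+\int\widehat\phi(t)e^{it\tau}\,\dr\sigma(t)+o(1),\qquad\phi\in\mathcal F .
\end{equation}
Here $\sigma$ is given by \eqref{sigma} with $q=d$, $v_1=v_l$, $v_2=\dots=v_d=v_t$ and the phases \eqref{phases}. The phase $\theta_1$ takes at most four values, so Proposition~\ref{nocancel} applies. It shows that (d) holds if and only if $\int\phi\,\dr\mathsf m_\tau\to d\alpha\int\phi$ for all $\phi\in\mathcal F$.

By \eqref{cluster}, $\mathsf m_\tau([s,s+1])\le C(1+|s|)^{d-1}$ uniformly in $\tau$. Also, $\mathcal F$ is dense in the Schwartz space. Approximating intervals by smooth functions and vice versa, we see that (d) is equivalent to
\begin{equation}\label{equi}
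\tau^{1-d}\bigl(\mathsf n(\tau)-\mathsf n(\tau-s)\bigr)\to d\alpha s\qquad\text{for every }s\in\R .
\end{equation}

An expansion $\mathsf n(\tau)=\alpha\tau^d+\beta'\tau^{d-1}+o(\tau^{d-1})$, with any $\beta'$, implies \eqref{equi}. Conversely, assume \eqref{equi}. Its left-hand side is bounded by $C(1+|s|)^d$. Moreover, $\int\rho=1$ and $\int s\rho(s)\,\dr s=0$. Integrating against $\rho$ and using dominated convergence, we get $\mathsf n-\mathsf n*\rho=o(\tau^{d-1})$. By \eqref{smooth}, the expansion holds with $\beta'=\beta$.

This proves the equivalence of (a), (b) and (d) with $N_\A$ in place of $N_\aleph$. A shift of $\Lambda$ by $O(\Lambda^{1/3})$ changes the two leading terms by $O(\Lambda^{d/2-2/3})=o(\Lambda^{(d-1)/2})$. So, by Theorem~\ref{comp}, $N_\aleph$ has a given two-term expansion if and only if $N_\A$ has it.

Finally, the same argument applies to $n_0$ in place of $\mathsf n$, with $q=1$ and $v_1=1$. It shows that (c) is equivalent to (d), both for Dirichlet and for Neumann conditions.
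\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The zero measure is Rajchman, and a measure with an atom is not. This gives the first two claims.

In the analytic case, suppose that $\nu(\Pi)>0$. Then some analytic Poincar\'e map, defined on a connected open set, has a fixed set of positive measure. It is therefore the identity. By the formula recalled after Fact~\ref{dyn}, its return time is a constant $t_*$. So $T$ takes values in $\{t_*/m:m\ge1\}$ on a set of positive measure, and $\varpi$ has an atom.
\end{proof}

\section{Proof of Theorem~\ref{third}}\label{s:third}

We first expand the heat trace $Z_\A$ of $\A$, and then compute $Z_\aleph-Z_\A$.

\subsection{The decoupled operator}

Consider $\nabla^*\nabla+\mathcal V$ on a bundle of rank $r$, with boundary conditions of the form \eqref{hodgebc}. By Branson and Gilkey \cite{BG}, its heat trace is
\begin{multline*}
(4\pi t)^{-d/2}\Bigl[r\Vol_d(M)+\tfrac{\sqrt{\pi t}}2\int_{\partial M}\tr(P_+-P_-)\\
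+t\Bigl(\tfrac r6\mathcal I-\int_M\tr\mathcal V-2\int_{\partial M}\tr S\Bigr)+O(t^{3/2})\Bigr].
\end{multline*}
For $\Delta_1$ we have $\tr\mathcal V=\mathrm{Sc}$ and $\tr S=H$. Hence
\begin{equation}\label{BG}
\begin{aligned}
(4\pi t)^{d/2}Z_0(t)&=\Vol_d(M)\pm\tfrac{\sqrt{\pi t}}2\Vol_{d-1}(\partial M)+\tfrac16\mathcal It+O(t^{3/2}),\\
(4\pi t)^{d/2}Z_1(t)&=d\Vol_d(M)\pm(d-2)\tfrac{\sqrt{\pi t}}2\Vol_{d-1}(\partial M)+\tfrac{d-6}6\mathcal It+O(t^{3/2}).
\end{aligned}
\end{equation}
By \eqref{split}, $Z_\A(t)=Z_0(v_l^2t)+Z_1(v_t^2t)-Z_0(v_t^2t)$. So $Z_\A$ has the same first two terms as \eqref{heat}, and its coefficient of $t^{1-d/2}$ is
\begin{equation}\label{cA}
\frac{\mathcal I}{6(4\pi)^{d/2}}\left(\frac{d-7}{v_t^{d-2}}+\frac1{v_l^{d-2}}\right).
\end{equation}

\subsection{The curvature correction}

Let $(u_k)$ and $(\widetilde u_k)$ be orthonormal eigenbases of $\LL_\aleph$ and $\A$, with eigenvalues $\Lambda_k^\aleph$ and $\widetilde\Lambda_k$. Jensen's inequality and \eqref{formid} give
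\[
Z_\aleph(t)=\sum_k(e^{-t\LL_\aleph}\widetilde u_k,\widetilde u_k)\ge\sum_ke^{-tQ[\widetilde u_k]}\ge\sum_ke^{-t\widetilde\Lambda_k}\bigl(1+2\mu tW[\widetilde u_k]\bigr).
\]
Exchanging the roles of the two operators, we obtain the two-sided Peierls--Bogoliubov bound
\begin{equation}\label{PB}
2\mu t\sum_ke^{-t\widetilde\Lambda_k}W[\widetilde u_k]\le Z_\aleph(t)-Z_\A(t)\le2\mu t\sum_ke^{-t\Lambda_k^\aleph}W[u_k].
\end{equation}
Each of these two sums equals
\begin{equation}\label{WG}
\int_M\tr\bigl(\Ric\,\mathcal G(x,x,t)\bigr)+\int_{\partial M}\tr\bigl(S\,\mathcal G(x,x,t)\bigr),
\end{equation}
where $\mathcal G$ is the heat kernel of the operator in question.

We need only the leading term of Greiner's parametrix \cite{Gr}. It shows that $t^{d/2}\mathcal G(x,x,t)$ is bounded on $M\times(0,1]$. As $t\to0^+$, this quantity converges to the value at $(0,0,1)$ of the heat kernel of the principal part with coefficients frozen at $x$. The frozen problem is posed in $\R^d$ if $x$ is interior, and in a half-space if $x\in\partial M$.

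The operators $\LL_\aleph$ and $\A$ have the same principal symbol. If $P_-u=0$ on $\partial M$, the second condition in \eqref{bc} becomes $P_+\nabla_nu=0$ up to terms of order zero, just as in \eqref{hodgebc}. So the two operators have the same frozen problems.

In $\R^d$, rotational symmetry shows that the limit is $\kappa I$, where
\[
\kappa:=\frac1d(2\pi)^{-d}\int_{\R^d}\Bigl((d-1)e^{-v_t^2|\xi|^2}+e^{-v_l^2|\xi|^2}\Bigr)\dr\xi=\frac1{d(4\pi)^{d/2}}\left(\frac{d-1}{v_t^d}+\frac1{v_l^d}\right).
\]
In the half-space, the boundary conditions say that $P_+u$ extends evenly and $P_-u$ extends oddly. The frozen operator commutes with the reflection of vector fields, so the method of images applies. The limit at a boundary point is therefore $\kappa(I+P_+-P_-)=2\kappa P_+$.

By dominated convergence, \eqref{WG} equals $t^{-d/2}(\kappa\mathcal I+o(1))$ for both operators. Now \eqref{PB} yields
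\[
Z_\aleph(t)-Z_\A(t)=t^{1-d/2}\bigl(2\mu\kappa\mathcal I+o(1)\bigr).
\]
Adding $2\mu\kappa\mathcal I$ to \eqref{cA} proves Theorem~\ref{third}.\qed

\section{Explicit examples}\label{s:ex}

On an oriented surface, the Hodge star exchanges absolute with relative conditions, and closed with coclosed forms. So the nonzero eigenvalues of $\A$ are those of $v_l^2\Delta_{\rm Neu}$ and $v_t^2\Delta_{\rm Dir}$ for $\FD$, and those of $v_l^2\Delta_{\rm Dir}$ and $v_t^2\Delta_{\rm Neu}$ for $\DF$.

\subsection{The disk}

On the unit disk, the Neumann and Dirichlet counting functions equal $\Lambda/4+\Lambda^{1/2}/2$ and $\Lambda/4-\Lambda^{1/2}/2$ respectively, up to $O(\Lambda^{1/3})$; see \cite[Theorem~1.1]{GWW}. Theorem~\ref{comp} therefore gives
\[
N_\aleph(\Lambda)=\frac14\left(\frac1{v_l^2}+\frac1{v_t^2}\right)\Lambda\pm\frac12\left(\frac1{v_l}-\frac1{v_t}\right)\Lambda^{1/2}+O(\Lambda^{1/3}).
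\]
This adds a power saving to the expansion examined numerically in \cite{CM}.

\subsection{The hemisphere}

On the unit hemisphere of any dimension, all regular trajectories have period $2\pi$. By Corollary~\ref{cor}, the law \eqref{law} fails for both boundary conditions and all Lam\'e parameters.

For $d=2$ we have $\Ric=g$ and $S=0$, so $\LL_\aleph=\A-2\mu$. The $\FD$ eigenvalues are $v_l^2k(k+1)-2\mu$ with multiplicity $k+1$, and $v_t^2k(k+1)-2\mu$ with multiplicity $k$, for $k\ge1$. For $\DF$ the multiplicities are exchanged. Summation gives
\[
Z_\aleph(t)=e^{2\mu t}\left[\frac1{2t}\left(\frac1{v_l^2}+\frac1{v_t^2}\right)\pm\frac{\sqrt\pi}{4\sqrt t}\left(\frac1{v_l}-\frac1{v_t}\right)-\frac23+O(t^{1/2})\right].
\]
The constant term is $\frac13+\frac\mu{\lambda+2\mu}$, in agreement with Theorem~\ref{third}.

\subsection{A surface of revolution}\label{s:rev}

The last example shows that, for smooth metrics, (d) cannot be replaced by a non-periodicity condition.

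\begin{prop}
There is a smooth compact surface with boundary on which $\nu(\Pi)>0$ and \eqref{law} holds.
\end{prop}

\begin{proof}
\emph{Step 1: a function flat on a Cantor set.} Start from $J:=[\frac35,\frac45]$. At stage $k\ge1$, remove an open gap of length $8^{-k}|J|$ from the middle of each of the $2^{k-1}$ remaining intervals. The resulting set $K$ has positive measure.

Fix a smooth bump supported in $[0,1]$, positive in $(0,1)$ and with a single critical point there. On each gap $I$ of stage $k$, let $h$ be the rescaled bump with integral $e^{-k^2}X_I$. Here the $X_I$ are independent random variables, uniform on $[1,2]$. Put $h:=0$ elsewhere. Then $h$ is smooth. Let $h_1(s):=\int_0^sh$. We claim that, almost surely,
\begin{equation}\label{decay}
\Psi(\tau):=\int_Ke^{i\tau h_1(s)}\,\dr s\to0\qquad\text{as }\tau\to+\infty .
\end{equation}

Let $ke^{k^2}\le\tau\le(k+1)e^{(k+1)^2}$. Condition on the variables of all stages other than $k$, and list those of stage $k$ from left to right as $X_1,X_2,\dots$. Then
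\[
\Psi(\tau)=\sum_{p=0}^{2^{k-1}}c_p\,e^{i\tau e^{-k^2}(X_1+\dots+X_p)},
\]
with fixed coefficients satisfying $|c_p|\le2^{-k}$ and $\sum|c_p|\le1$. For $p\ge1$, the conditional mean of the $p$-th term, given the earlier variables, has modulus at most $2|c_p|/k$. Azuma's inequality gives
\[
\mathbb P\bigl(|\Psi(\tau)|>4/k\bigr)\le4\exp(-c\,2^k/k^2)
\]
with an absolute constant $c>0$. The function $\Psi$ is Lipschitz with a deterministic constant. A union bound over a grid of mesh $1/k$ and the Borel--Cantelli lemma now prove \eqref{decay}. Fix $h$ for which \eqref{decay} holds.

\emph{Step 2: the metric.} Choose $\zeta\in C_c^\infty(\frac12,1)$ with $0\le\zeta\le1$, equal to $1$ exactly on $J$, and with $\zeta'\ne0$ wherever $0<\zeta<1$. For an irrational $\gamma<1$ close to $1$, the function
\[
w(r):=\frac\gamma{\sqrt{1-r^2}}-(1-\gamma)r^2\int_r^1\frac{\dr}{\dr s}\left(\frac{\zeta(s)+h(s)}s\right)\frac{\dr s}{\sqrt{s^2-r^2}}
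\]
is smooth and positive on $[\frac12,1)$. Define an even function $f$ on an interval $[-z_1,z_1]$ by $|z|=\int_{f(z)}^1w(r)\,\dr r$, with $f(z_1)=\frac12$. Near $z=0$ we have $f=\cos(z/\gamma)$, so $f$ is smooth. Let $M:=[-z_1,z_1]\times(\R/2\pi\mathbb Z)$, with metric $\dr z^2+f(z)^2\dr\vartheta^2$.

\emph{Step 3: the periods.} The Clairaut constant $s:=f^2|\dot\vartheta|$ is conserved. Its distribution under $\nu$ is equivalent to Lebesgue measure on $(0,1)$.

If $s<\frac12$, the trajectory bounces between the two boundary circles. The angle gained in one crossing is strictly increasing in $s$, so only countably many such $s$ give periodic trajectories.

If $\frac12<s<1$, the trajectory oscillates without reaching the boundary. By Abel's inversion formula, the angle gained in one oscillation is
\[
\Theta(s)=4s\int_s^1\frac{w(r)\,\dr r}{r\sqrt{r^2-s^2}}=2\pi\gamma+2\pi(1-\gamma)\bigl(\zeta(s)+h(s)\bigr).
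\]
Thus $\Theta=2\pi$ on $K$. Outside $K$, $\Theta/2\pi$ is rational at only countably many points. Hence $\Pi=\{s\in K\}$ up to a null set, and $\nu(\Pi)>0$.

For $s\in K$, the minimal period is the duration of one oscillation:
\[
T=4\int_s^1\frac{r\,w(r)\,\dr r}{\sqrt{r^2-s^2}}=s\Theta(s)+\int_s^1\Theta=\mathrm{const}-2\pi(1-\gamma)h_1(s).
\]
So $\varpi$ is absolutely continuous with respect to an affine image of the measure whose Fourier transform is $\Psi$. By \eqref{decay} it is Rajchman, and Theorem~\ref{main} gives \eqref{law}.
\end{proof}

On this surface the geodesics with $s\in K$ never meet the boundary. They are absolutely periodic, because $\Theta-2\pi$ vanishes to infinite order on $K$. Theorem~\ref{thmVa} therefore does not apply to it.

\end{document}
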